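\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\dto}{\xrightarrow{D}}
\newcommand{\eps}{\varepsilon}

\title{The Limit Laws of Sparse Bernoulli Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

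\begin{abstract}
Let $T_n$ be a polynomial of degree at most $r$ in independent Bernoulli variables whose success probabilities tend to zero uniformly. We determine all possible limiting distributions of $T_n$, for every $r$ and without moment assumptions. When $T_n$ counts the edges of an $r$-uniform hypergraph that lie in a random vertex set, the limits are exactly the edge counts of an explicit hierarchy of Poisson processes. For integer coefficients they are exactly the integer-valued Poisson $U$-statistics of order at most $r$. For real coefficients they are exactly the laws in a joint Gaussian and Poisson chaos of degree $r$, which extends Khintchine's description of the linear case. This generalizes the theorems of Bhattacharya, Mukherjee and Mukherjee on $\{0,1\}$-valued quadratic forms and removes the weak closure from their characterization. The proofs use a representation theorem for exchangeable hypergraphs on the real line, known previously for graphs through the work of Kallenberg.
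\end{abstract}

\maketitle

\section{Introduction}

Let $V_n$ be a finite set and let $X_v\sim\Ber(p_v)$, $v\in V_n$, be independent. Throughout, the numbers $p_v\in(0,1/2]$ depend on $n$ and $\max_v p_v\to0$. The limit theory of linear forms in these variables is classical. The possible limits are the Poisson laws if the coefficients lie in $\{0,1\}$, and the infinitely divisible laws if arbitrary real coefficients and a constant term are allowed.

We study the same problem for the \emph{sparse Bernoulli polynomial}
\begin{equation}\label{eq:T}
T_n=\sum_{S\subseteq V_n,\ |S|\le r}a_SX^S,\qquad X^S:=\prod_{v\in S}X_v,
\end{equation}
where $r$ is fixed and the coefficients depend on $n$. We also write $p^S=\prod_{v\in S}p_v$.

Bhattacharya, Mukherjee and Mukherjee \cite{BMM} treated the case where $T_n$ counts edges of a graph, the $p_v$ are equal, and $\E T_n=O(1)$. Under three convergence conditions on the graphs, they showed that the limit is the sum of a quadratic term, a Poisson mixture and an independent Poisson variable. Without these conditions they obtained a description involving a weak closure, and they asked whether the closure contributes further limits. Outside their setting, new kinds of limits appear. Take $p_v=1/n$, a set $A$ of $n$ vertices, and $N\sim\Pois(1)$.

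\begin{enumerate}
\item Give each vertex of $A$ its own $n$ children, and each child its own $n$ children. Let $T_n=\sum X_aX_bX_c$, summed over all $a\in A$, children $b$ of $a$, and children $c$ of $b$. Then $T_n\dto\Pois(\Pois(N))$, an iterated Poisson mixture.
\item Let $B$ be a further set of $n^2$ vertices and put $T_n=n^{-1/2}\sum_{a\in A}\sum_{b\in B}X_a(X_b-1/n)$. Then $T_n\dto NG$, where $G$ is standard normal and independent of $N$.
\end{enumerate}

This leads to the general question: \emph{which laws are limits of sparse Bernoulli polynomials of degree $r$?} We answer it for hypergraphs (Theorem \ref{thm:hyper}) and for integer and real coefficients (Theorem \ref{thm:real}). Each answer is exact: every limit belongs to the stated class, and every member of the class is a limit.

\subsection{Limiting Distribution of Bernoulli Polynomials}

Let $H_n$ be an $r$-uniform hypergraph on $V_n$, identified with its set of edges, and let $T_n=\sum_{e\in H_n}X^e$. Write $H_n[X]$ for the hypergraph formed by the edges with $X^e=1$, taken up to isomorphism and without isolated vertices. Its limits are built from the following object.

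\begin{defn}\label{def:ped}
The \emph{Poisson pedigree} is a random countable set of \emph{blocks}. A block $b$ has a size $|b|\ge1$, a position $x_b\in\R_+=[0,\infty)$ and a finite set $A(b)$ of blocks, its \emph{ancestors}. A finite set $D$ of blocks is \emph{closed} if $A(b)\subseteq D$ for all $b\in D$, and its size is $\|D\|=\sum_{b\in D}|b|$.

The blocks are created in stages $k=1,\dots,r$. At stage $k$, every closed set $D$ with $\|D\|<k$, including $D=\emptyset$, receives an independent Poisson process of rate $1$ on $\R_+$. Each point $x$ of this process becomes a block with position $x$, size $k-\|D\|$ and ancestor set $D$.

Closed sets of the form $A(b)\cup\{b\}$ are called \emph{principal}. Every other closed set $D$ with $1\le\|D\|\le r$ receives an independent uniform variable $U_D\in[0,1]$.
\end{defn}

The \emph{pattern} of a closed set $D$ lists its blocks in order of position. It records their positions, sizes and ancestor relations, and the variables $U_{D'}$ with $D'\subseteq D$. A \emph{kernel} $f$ is a real Borel function of the pattern, and we write $f(D)$ for its value. Put
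\[
T(f)=\sum_{D\text{ closed},\ 1\le\|D\|\le r}f(D).
\]
We call $f$ \emph{finite} if almost surely only finitely many terms are non-zero. An \emph{$r$-kernel} is a finite $\{0,1\}$-valued kernel that vanishes unless $\|D\|=r$. It defines an $r$-uniform hypergraph $\mathcal H(f)$: replace each block $b$ by $|b|$ vertices, make $D$ an edge when $f(D)=1$, and discard isolated vertices.

\begin{thm}\label{thm:hyper}
Let $T_n=\sum_{e\in H_n}X^e$, where $H_n$ is $r$-uniform.
\begin{enumerate}
\item[(a)] If $(T_n)$ is tight, then every subsequence has a further subsequence along which $H_n[X]$ converges in total variation to $\mathcal H(f)$, for some $r$-kernel $f$.
\item[(b)] For every $r$-kernel $f$ there are $r$-uniform hypergraphs $H_n$ such that, with $p_v=1/n$, $H_n[X]$ converges in total variation to $\mathcal H(f)$.
\end{enumerate}
In particular, the possible limit laws of $T_n$ are exactly the laws of $T(f)$, with $f$ an $r$-kernel.
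\end{thm}

The proof is in Section \ref{sec:hyper}. The sum $T(f)$ splits according to the shape of $D$, and shapes correspond to preorders on $r$ unlabelled points. There are three for $r=2$, which are the three components found in \cite{BMM}, and nine for $r=3$.

For general coefficients the ancestors can be absorbed into the weights, but Gaussian variables enter. Let $\Pi$ be a Poisson process of rate $1$ on $\R_+$. Attach a uniform variable $U_R$ to every finite $R\subset\Pi$ with $|R|\ge2$, and let $G=(G_1,G_2,\dots)$ be standard normal variables. All of these are independent.

\begin{defn}\label{def:chaos}
A \emph{Poisson $U$-statistic of order at most $s$} is a random variable
\[
J=\sum_{R\subset\Pi,\ |R|\le s}w\big(R,(U_{R'})_{R'\subseteq R}\big),
\]
where $w$ is Borel, the points of $R$ are listed in increasing order, and almost surely only finitely many terms are non-zero. The term $R=\emptyset$ is a constant.

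Consider the products $P(G)J$, where $P$ is a polynomial of degree at most $r$ in finitely many $G_i$ and $J$ has order at most $r-\deg P$. The \emph{chaos} $\mathcal C_r$ is the closure of their linear span under convergence in probability.
\end{defn}

Statistics with such auxiliary variables $U_R$ are Poisson versions of the generalized $U$-statistics of Janson and Nowicki \cite{JN}.

\begin{thm}\label{thm:real}
Let $\mu$ be a probability measure on $\R$.
\begin{enumerate}
\item[(a)] The measure $\mu$ is the limit law of a sequence \eqref{eq:T} with integer coefficients if and only if it is the law of a Poisson $U$-statistic of order at most $r$ with integer-valued $w$.
\item[(b)] The measure $\mu$ is the limit law of a sequence \eqref{eq:T} with real coefficients if and only if it is the law of an element of $\mathcal C_r$.
\end{enumerate}
In both cases the sequence can be chosen with $p_v=1/n$.
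\end{thm}

The proof is in Section \ref{sec:real}. The closure defining $\mathcal C_r$ is taken on one fixed probability space, as in the definition of Wiener chaos. Thus every limit in (b) is the sum of an almost surely convergent series of products $P(G)J$, all built from the same $\Pi$, $U$ and $G$. For $r=1$ the L\'evy--It\^o decomposition is such a series, and the laws of elements of $\mathcal C_1$ are the infinitely divisible laws.

Herry, Malicet and Poly \cite{HMP} described the limits of polynomials of bounded degree in i.i.d.\ variables whose law is fixed and has all moments. See \cite{BDMM} for quadratic forms over graphs and \cite{Ass,Jon} for recent work on Gaussian polynomials. These results do not cover sparse variables, for which hypercontractivity fails and Poisson processes appear in the limit. For hypergraphs, Xie and Bhattacharya \cite{XB} give conditions for Poisson limits in the related colouring model. To our knowledge, Theorem \ref{thm:hyper} and Theorem \ref{thm:real}(a) are new for $r\ge3$, and Theorem \ref{thm:real}(b) is new for $r\ge2$.

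\begin{remark}
Different kernels can give the same law. We do not give an analytic test, such as the cut-norm conditions of \cite{BMM}, that identifies the kernel from $H_n$. Nor do we reduce membership in $\mathcal C_r$ to explicit integrability conditions.
\end{remark}

\subsection{Consequences for Quadratic Forms}

Let $W:\R_+^2\to[0,1]$ be symmetric, $\Delta:\R_+\to\R_+$, and $\lambda_0\ge0$, with $W$ and $\Delta$ measurable. Given $\Pi$, let
\[
Q_1=\sum_{\{x,y\}\subset\Pi}\Ber(W(x,y)),\qquad Q_2\sim\Pois\Big(\sum_{x\in\Pi}\Delta(x)\Big),\qquad Q_3\sim\Pois(\lambda_0),
\]
with all the Bernoulli and Poisson variables conditionally independent. These are the three components of \cite{BMM}.

\begin{cor}\label{cor:graph}
Let $T_n=\sum_{e\in H_n}X^e$, where the $H_n$ are graphs. The possible limit laws of $T_n$ are exactly the laws of the almost surely finite sums $Q_1+Q_2+Q_3$. Under the assumption $\E T_n=O(1)$, they are exactly those with $W$ and $\Delta$ integrable.
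\end{cor}

So the closure in the characterization of \cite{BMM} can be dropped. The case $r=2$ of Theorem \ref{thm:hyper}, and hence this corollary, can also be deduced from the limit theory of graphexes $(W,\Delta,\lambda_0)$, due to Borgs, Chayes, Cohn and Veitch \cite{BCCV} and Borgs, Chayes, Cohn and Lov\'asz \cite{BCCL}. The extension to multigraphs is in \cite{BCDS}. That theory rests on Kallenberg's description of exchangeable random measures in the plane \cite{Kal90}, as applied to graphs by Veitch and Roy \cite{VR}. To go beyond graphs we need its counterpart in higher dimensions.

\subsection{Exchangeable Hypergraphs}\label{sec:exch}

A \emph{configuration} $\xi$ assigns a sequence of real weights $\xi(e)=(\xi^i(e))_{i\ge1}$ to every $e\subset\R$ with $1\le|e|\le r$. We require that for each $i$, a bounded interval contains only finitely many $e$ with $\xi^i(e)\ne0$. The sets with $\xi(e)\neq0$ are \emph{edges}, and their points are \emph{vertices}. Let $\xi^+$ and $\xi^-$ be the restrictions to $\R_+$ and $\R_-=(-\infty,0)$. For an integer $L$, let $\xi_L$ be the finite configuration that keeps only the sets $e\subset[-L,L]$ and the first $L$ weights.

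A random configuration is \emph{exchangeable} if, for every $L$, the law of $\xi_L$ is unchanged when its vertices are moved to independent uniform points of $[-L,L]$. This is equivalent to the usual invariance under interchanges of intervals of equal length. (For one direction, permute $m$ equal subintervals at random and let $m\to\infty$. The other is immediate.)

Let $\lambda_s$ be the image of Lebesgue measure on $\R_+^s$ in the space of $s$-element subsets of $\R_+$. In the \emph{labelled pedigree}, the Poisson processes that create blocks of size $s$ have intensity $dx\otimes\lambda_s(dB)$, and $B$ is the vertex set of the block. The blocks that lie in $[0,1]$ together with their ancestors form the pedigree of Definition \ref{def:ped}. A sequence $f=(f_i)$ of finite kernels defines a configuration $\xi_f$ on $\R_+$, in which the vertex set of each closed set $D$ has weights $f_i(D)$ and all other sets have weight zero.

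\begin{thm}\label{thm:rep}
Let $\xi$ be an exchangeable configuration. Given $\xi^-$, the configuration $\xi^+$ has the law of $\xi_f$, where $f$ is a sequence of finite kernels depending measurably on $\xi^-$. If $\xi^+$ and $\xi^-$ are independent, $f$ can be chosen non-random.
\end{thm}

For $r=2$ this is essentially the symmetric point-process case of \cite{Kal90}. We know of no earlier version for $r\ge3$, and our proof does not use the planar result.

\subsection{Organization}
Section \ref{sec:ex} contains examples. Theorems \ref{thm:rep}, \ref{thm:hyper} and \ref{thm:real} are proved in Sections \ref{sec:rep}, \ref{sec:hyper} and \ref{sec:real}, and Corollary \ref{cor:graph} in Section \ref{sec:cor}. Three elementary inequalities are collected in Appendix \ref{sec:app}.

\section{Examples}\label{sec:ex}

In this section $p_v=1/n$, $A$ is a set of $n$ vertices, and $N,N'$ are independent $\Pois(1)$ variables.

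\begin{example}[Triples]
The first example of the introduction corresponds to a chain of three blocks. Here are three other limits for $r=3$.
\begin{itemize}
\item Give each pair in $A$ its own $n$ further vertices, each forming an edge with that pair. Then $T_n\dto\Pois\big(\binom N2\big)$. Here a block has two unrelated ancestors.
\item Give each $a\in A$ its own $n$ children $c$, take another set $B$ of $n$ vertices, and use all edges $\{a,c,b\}$ with $b\in B$. Then $T_n\dto N'\cdot\Pois(N)$. Here an edge joins a block and its ancestor to an unrelated block.
\item Let $H_n$ consist of the triangles of a typical graph on $A$ with edge probability $1/2$. The limit is the number of triangles in the random graph $G(N,1/2)$. Here $f(D)$ depends on the variables $U_{D'}$ of proper subsets of $D$.
\end{itemize}
\end{example}

\begin{example}[Infinite mean]
The number of pairs $\{x,y\}\subset\Pi$ with $xy\le1$ is almost surely finite, because both points are at most $1/\min\Pi$. By Corollary \ref{cor:graph} it is a limit of edge counts of graphs. Its mean is infinite, so by Fatou's lemma it does not arise when $\E T_n=O(1)$.
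\end{example}

\begin{example}[Signed coefficients]
Let $T_n=n^{-1/2}\sum_{a\in A}\sum_{b\in B_a}X_a(X_b-1/n)$, where each $B_a$ has $n^2$ vertices outside $A$. If the sets $B_a$ coincide, the limit is $NG_1$. If they are disjoint, the limit has the law of $\sqrt N\,G_1$. This is the law of the statistic $\sum_{x\in\Pi\cap[0,1]}w(x)$ of order one, with $w$ the normal quantile function. In general, only the Gaussian fluctuations shared by many edges need the variables $G_i$.

Limits in probability occur in $\mathcal C_r$ through compensation. For instance, $\sum_{x\in\Pi\cap[0,L]}x^{-2/3}-3L^{1/3}$ converges to a $3/2$-stable variable as $L\to\infty$. Its product with $G_1$ lies in $\mathcal C_2$, so it is a limit of quadratic polynomials.
\end{example}

\section{Proof of Theorem \ref{thm:rep}}\label{sec:rep}

We use the negative half-line as a reference sample, a device familiar from the theory of exchangeable arrays \cite{Ald,Kal05}. The proof has four steps.
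\begin{enumerate}
\item We record how finite subsets of $\R_+$ are attached to $\R_-$, and read off blocks and ancestors (Section \ref{sec:trace}).
\item We prove an averaging identity for Palm measures (Section \ref{sec:palm}).
\item We use it to find the conditional law of each stage given the earlier ones (Section \ref{sec:stage}).
\item We encode these laws by Poisson processes and uniform variables (Section \ref{sec:code}).
\end{enumerate}

\subsection{Traces and Blocks}\label{sec:trace}

Set $\xi(e)=0$ if $e=\emptyset$ or $|e|>r$. The \emph{trace} $\tau(S)$ of a finite set $S\subset\R_+$ is the function $R\mapsto\xi(S\cup R)$ on finite subsets of $\R_-$. Traces take values in a standard Borel space. Note that $\tau(\emptyset)=\xi^-$, and that $\xi(S)$ is the value of $\tau(S)$ at $\emptyset$. A non-empty set $S$ is \emph{visible} if $\tau(S)\ne0$, that is, if $S=e\cap\R_+$ for some edge $e$.

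\begin{lem}\label{lem:cap}
Almost surely, the intersection of two visible sets is visible or empty.
\end{lem}

\begin{proof}
Fix an integer $L$ and a finite union $I\subset\R_+$ of bounded rational intervals, and put $I'=[-L,0)\cup I$. Enumerate as $S_1,S_2,\dots$ the non-empty finite subsets of $I$ that consist of vertices of $\xi|_{I'}$, measurably in $\xi|_{I'}$. For a union of intervals $B\subseteq\R\setminus I'$, let $E_m(B)$ be the event that some edge $e\subset I'\cup B$ has $e\cap I=S_m$.

By exchangeability, for bounded $B$ the probability of $E_m(B)$ depends only on the length of $B$. Taking increasing limits, $E_m((-\infty,-L))$ and $E_m(\R\setminus I')$ have the same probability. The first is contained in the second, so they coincide almost surely. This holds simultaneously for all $L$, $I$ and $m$.

Now let $e,e'$ be edges with $S=e\cap e'\cap\R_+\ne\emptyset$. Choose $L$ and $I$ so that $e\subset I'$ and $e'\cap I=S$. Then $S=S_m$ for some $m$, and $e'$ witnesses $E_m(\R\setminus I')$. Hence some edge in $\R_-\cup I$ meets $I$ exactly in $S$.
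\end{proof}

Each point of a visible set therefore lies in a smallest visible set, its \emph{closure}. Group the points with the same closure into a \emph{block}. If the block $B$ has closure $C$, we say that $B$ is born at stage $|C|$. The set $C\setminus B$ is a union of blocks born earlier, the \emph{ancestors} of $B$, and it equals the union of the visible proper subsets of $C$. Every edge that meets $B$ contains $C$.

Call a finite set \emph{closed} if it is a union of visible sets, allowing $\emptyset$. Equivalently, it is a union of blocks that includes their ancestors. A closed set of size $k$ is \emph{old} if all its blocks are born before stage $k$. Every visible set of size $k$ is either old or the closure of a unique block born at stage $k$.

Let $\cF_k$ be generated by $\xi^-$ and by the visible sets of size at most $k$ with their traces. It determines the blocks born by stage $k$ and their ancestors.

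\subsection{Palm Measures}\label{sec:palm}

Let $O_j=\{o_1,\dots,o_j\}$ be a set of extra points. Let $\Omega_j$ be the space of configurations $\omega$ on $\R\cup O_j$ in which every $o_i$ lies on an edge. The extra points count as part of every bounded interval, and they are retained in $\omega_L$ and $\omega^-$.

For a $j$-tuple $\bt$ of distinct vertices of $\xi$, let $\xi^{\bt}\in\Omega_j$ be obtained by renaming $t_i$ as $o_i$. Define
\[
\mu_j(\cdot)=\E\,\#\{\bt\in[0,1]^j:\xi^{\bt}\in\cdot\,\},
\]
so that $\mu_0$ is the law of $\xi$. We write $\mu_j[F]$ for $\int F\,d\mu_j$.

For $L,M\ge1$, let $\Omega_j(L,M)$ be the following event. Keeping only the first $L$ weights and the edges inside $[-L,0)\cup O_j$, every $o_i$ lies on an edge, and at most $M$ edges fail to contain $O_j$. Let $\Omega_j^*$ be the union of these events. A tuple $\bt$ in $\R_+$ has $\xi^\bt\in\Omega_j^*$ exactly when its entries form a closed set.

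\begin{lem}\label{lem:palm}
The measure $\mu_j$ is invariant under interchanges of intervals of equal length, and for measurable $h\ge0$,
\begin{equation}\label{eq:palm}
\E\sum_{\bt}h(\bt,\xi^\bt)=\int_{\R^j}\mu_j[h(\bt,\cdot)]\,d\bt .
\end{equation}
Moreover, $\mu_j(\Omega_j(L,M))<\infty$.
\end{lem}

\begin{proof}
Suppose first that $h(\bt,\omega)$ depends on $\omega$ only through $\omega_L$, and vanishes unless $\bt\in[-L,L]^j$ and every $o_i$ lies on an edge of $\omega_L$. Then the sum runs over tuples of vertices of $\xi_L$. By exchangeability, the locations of the vertices in the tuple and of the remaining vertices are independent and uniform. This gives \eqref{eq:palm} and the invariance for such $h$.

The set on which $\bt\in[-L,L]^j$ and $\omega_L$ has at most $M$ edges, which cover $O_j$, has finite measure. These sets exhaust $\R^j\times\Omega_j$, so both claims follow in general by a monotone class argument.

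By \eqref{eq:palm}, $L^j\mu_j(\Omega_j(L,M))$ is the expected number of $\bt\in[-L,0)^j$ with $\xi^\bt\in\Omega_j(L,M)$. Each entry of such a tuple is a vertex of the finite hypergraph $\xi_L|_{[-L,0)}$ that misses at most $M$ of its edges. If this hypergraph has at most $2M$ edges, it has at most $2rM$ vertices. Otherwise each entry lies on more than half of the edges, and fewer than $2r$ vertices do so. Hence there are at most $(2rM)^j$ tuples.
\end{proof}

Let $\Psi\ge0$ be a bounded measurable function of $\omega_L$. For $m\geq 1$, let $\Psi_m$ be $\Psi$ composed with the interchange of $[0,L)$ and $[-(m+1)L,-mL)$. Put
\[
\bar\Psi=\limsup_{K\to\infty}\frac1K\sum_{m=1}^K\Psi_m .
\]
This is a function of $\omega^-$, and its definition does not involve any measure.

\begin{lem}\label{lem:avg}
If $F\ge0$ is a function of $\omega^-$ that vanishes outside $\Omega_j^*$, then $\mu_j[F\Psi]=\mu_j[F\bar\Psi]$.
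\end{lem}

\begin{proof}
By a monotone class argument, we may assume that $F$ is bounded, depends only on a bounded interval and $O_j$, and vanishes outside some $\Omega_j(L',M)$. Then $F\mu_j$ is a finite measure. For $m_0$ large, the sequence $\Psi,\Psi_{m_0},\Psi_{m_0+1},\dots$ is exchangeable under it. The averages converge almost everywhere by de Finetti's theorem, and bounded convergence gives the claim.
\end{proof}

\subsection{The Conditional Law of One Stage}\label{sec:stage}

Fix $k\le r$. For a tuple $\bt$ of distinct points in $\R_+$, let $Z(\bt)$ list the traces of its subsets of size less than $k$, including the empty set. This is $\cF_{k-1}$-measurable.

\begin{lem}\label{lem:stage}
There are a probability kernel $\kappa$ and kernels $\nu_0,\dots,\nu_{k-1}$, each a countable sum of finite kernels, such that the following objects are mutually independent given $\cF_{k-1}$.
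\begin{enumerate}
\item[(a)] For each old closed set $D$ of size $k$, the trace $\tau(D)$. Its conditional law is $\kappa(Z(\bt),\cdot)$.
\item[(b)] For each closed set $D$ of size $j<k$, the point process of pairs $(B,\tau(D\cup B))$, where $B$ runs over the blocks born at stage $k$ whose ancestors have union $D$. It is conditionally Poisson with intensity $\lambda_{k-j}\otimes\nu_j(Z(\bt),\cdot)$.
\end{enumerate}
Here $\bt$ is any ordering of $D$.
\end{lem}

\begin{proof}
For $\omega\in\Omega_k$, let $\omega^\circ$ be obtained by deleting the edges that contain $O_k$. Write $\omega^-=(Z,\tau)$, where $Z=(\omega^\circ)^-$ and $\tau$ is the trace of $O_k$. If $\Psi$ is a function of $(\omega^\circ)_L$, then $\bar\Psi$ is a function of $Z$.

We will use the following observation. Deleting from $\xi$ the edges that contain a $k$-set $S\subset\R_+$ replaces $\tau(S)$ by $0$, and leaves the trace of every other set of size at most $k$ unchanged.

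\emph{Old sets.} Restrict $\mu_k$ to the event that every $o_i$ lies on an edge of $Z$. By Lemma \ref{lem:palm}, the image of this measure under $Z$ is $\sigma$-finite. So $\tau$ has a conditional law $\kappa(Z,\cdot)$ given $Z$. Write $\kappa F(Z)=\int F(Z,z)\kappa(Z,dz)$. Two applications of Lemma \ref{lem:avg} give, on this event,
\[
\mu_k[F(Z,\tau)\Psi(\omega^\circ)]=\mu_k[F(Z,\tau)\bar\Psi(Z)]=\mu_k[\kappa F(Z)\bar\Psi(Z)]=\mu_k[\kappa F(Z)\Psi(\omega^\circ)].
\]
Thus $\kappa(Z,\cdot)$ is also the conditional law of $\tau$ given $\omega^\circ$. By \eqref{eq:palm}, for all $h\ge0$,
\[
\E\sum_\bt h\big(\bt,(\xi^\bt)^\circ,\tau(\bt)\big)=\E\sum_\bt\int h\big(\bt,(\xi^\bt)^\circ,z\big)\,\kappa(Z(\bt),dz),
\]
where $\bt$ runs over the orderings of old closed $k$-sets.

Enumerate these tuples $\cF_{k-1}$-measurably. By the observation above, $h$ may select one of them, and may depend on $\cF_{k-1}$ and on the traces of all other $k$-sets. So, given all this information, $\tau(\bt)$ has law $\kappa(Z(\bt),\cdot)$. This proves that the traces in (a) have the stated laws, and are conditionally independent of each other and of the processes in (b).

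\emph{New blocks.} Fix $j<k$. Let $E_j\subset\Omega_k^*$ be the event that $O_k$ is visible and its visible proper subsets have union $O_j$. Almost everywhere on $E_j$, each edge that meets $O_k\setminus O_j$ contains $O_k$. We may therefore regard $\omega^\circ$ as an element of $\Omega_j^*$.

The image of $\mu_k|_{E_j}$ under $Z$ is absolutely continuous with respect to the image of $\mu_j|_{\Omega_j^*}$ under $\omega\mapsto\omega^-$. Indeed, the first $j$ entries of a tuple counted by the former measure form a tuple counted by the latter, with the same value of $Z$. Both measures are $\sigma$-finite on the $\sigma$-field generated by $\omega^-$.

Split the space of pairs $(Z,\tau)$ into sets of finite measure and disintegrate each piece. This gives a kernel $\nu$, a countable sum of finite kernels on disjoint sets, such that
\[
\mu_k[F(Z,\tau);E_j]=\mu_j[\nu F(\omega^-);\Omega_j^*]\qquad\text{for all }F\ge0 .
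\]
Now apply Lemma \ref{lem:avg} to $\mu_k$ and then to $\mu_j$, with the same function $\bar\Psi$:
\[
\mu_k[F\,\Psi(\omega^\circ);E_j]=\mu_k[F\,\bar\Psi(Z);E_j]=\mu_j[\nu F\cdot\bar\Psi;\Omega_j^*]=\mu_j[\nu F\cdot\Psi;\Omega_j^*].
\]
By \eqref{eq:palm}, for all $h\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\bs,\bu}h\big(\bs,\bu,\tau(\bs\bu),(\xi^{\bs\bu})^\circ\big)=\E\sum_\bs\int_{\R_+^{k-j}}\int h(\bs,\bu,z,\xi^\bs)\,\nu(Z(\bs),dz)\,d\bu .
\end{equation}
Here $\bs$ runs over the orderings of closed $j$-sets, and $\bu$ over the orderings of blocks born at stage $k$ with these ancestors. Put $\nu_j=\nu/(k-j)!$.

Let $\eta$ be the point process of all triples $(D,B,\tau(D\cup B))$ in (b), for all $j$. Fix an $\cF_{k-1}$-measurable ordering of each $D$, and let $\Lambda$ be the resulting sum of the intensities in (b). By the observation above, the last argument of $h$ in \eqref{eq:mecke}, together with $\bs$, determines the data generating $\cF_{k-1}$. On the left it also determines $\eta$ with the current point removed, and on the right it determines $\eta$. Hence
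\[
\E\Big[\sum_{y\in\eta}h(y,\eta-\delta_y)\,\Big|\,\cF_{k-1}\Big]=\int\E[h(y,\eta)\mid\cF_{k-1}]\,\Lambda(dy).
\]
Since $\Lambda$ is $\sigma$-finite and the spaces are standard Borel, this holds almost surely for all $h\ge0$ at once. It is Mecke's equation, which characterizes the Poisson process with intensity $\Lambda$ \cite[Theorem 4.1]{LP}. This proves (b). As conditional laws are almost surely unique, the choice of orderings is immaterial.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:rep}}\label{sec:code}

A probability kernel between standard Borel spaces is the image of Lebesgue measure on $[0,1]$ under a jointly Borel map \cite[Lemma 3.22]{Kal02}. So at stage $k$ there is a Borel map $\phi_k$ such that $\phi_k(Z,U)$ has law $\kappa(Z,\cdot)$ when $U$ is uniform. Similarly, there are Borel maps $\psi_{k,j}$ such that $x\mapsto\psi_{k,j}(Z,x)$ carries Lebesgue measure on $\R_+$ to $\nu_j(Z,\cdot)$ on the non-zero traces. To obtain them, place the finite pieces of $\nu_j$ on consecutive intervals and send the rest of $\R_+$ to the zero trace.

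Fix $\xi^-$ and take an independent labelled pedigree. We assign traces to its closed sets by induction on their size. Call a block $b$ \emph{live} if $A(b)\cup\{b\}$ receives a non-zero trace. Let $\|D\|=k$.
\begin{itemize}
\item If $D=A(b)\cup\{b\}$ and all blocks of $A(b)$ are live, give $D$ the trace $\psi_{k,\|A(b)\|}(Z(A(b)),x_b)$.
\item If $D$ is not principal and all its blocks are live, give it the trace $\phi_k(Z(D),U_D)$.
\end{itemize}
All other $k$-subsets of $\R_+$ receive the zero trace. To compute $Z$ we order the blocks by position. The order inside a block is irrelevant, because a set that splits a block has zero trace. Thus each trace is a Borel function of $\xi^-$ and the pattern.

The live blocks are exactly the blocks defined from these traces in Section \ref{sec:trace}, and they have the same ancestors. By Lemma \ref{lem:stage} and induction on $k$, the traces just constructed have the same conditional law as those of $\xi$. Let $f_i(D)$ be the $i$th weight in the value of the trace of $D$ at $\emptyset$. Then $\xi_f$ has the conditional law of $\xi^+$, and the $f_i$ are finite because $\xi$ is locally finite. If $\xi^+$ is independent of $\xi^-$, almost any fixed value of $\xi^-$ gives a non-random $f$. \qed

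\section{Proof of Theorem \ref{thm:hyper}}\label{sec:hyper}

Random labelling, and the recovery of a limit by sampling from it, are used for graphs in \cite{BCCV}. We state both in the generality needed in Section \ref{sec:real}.

Fix a free ultrafilter $\mathcal U$ on the integers. In Section \ref{sec:compact}, and in the proofs of necessity in Section \ref{sec:real}, limits in $n$ are taken along $\mathcal U$. Bounded sequences of numbers and tight sequences of laws then have limits, and these are subsequential limits in the usual sense.

\subsection{Passing to an Exchangeable Limit}\label{sec:compact}

Give each $v\in V_n$ an independent label $t_v$, uniform on $[-1/(2p_v),1/(2p_v)]$, and take $X_v=\one\{t_v\in[0,1]\}$. For $i\ge1$, let $\cE^i=\cE^i_n$ be a family of non-empty subsets of $V_n$ of size at most $r$. Let these sets carry weights $Y^i_e$, which may be random but are independent of the labels. Let $\xi_n$ be the configuration in which $\{t_v:v\in e\}$ has $i$th weight $Y_e^i$ if $e\in\cE^i$, and $0$ otherwise.

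To define convergence, we regard $(\xi_n)_L$ as recording every member of $\cE^1,\dots,\cE^L$ whose labels lie in $[-L,L]$, even if its weight is zero. After ordering the vertices by label, it is a point in a countable union of Euclidean spaces.

\begin{ppn}\label{ppn:compact}
Suppose that $\sum_{e\in\cE^i}(1+|Y_e^i|)X^e$ is tight for each $i$. Then $\xi_n$ converges in distribution to an exchangeable configuration $\xi$. In particular, the sums $\sum_{e\in\cE^i}Y^i_eX^e$ converge jointly to the total weights of $\xi$ in $[0,1]$. If the weights are non-random, then $\xi^+$ and $\xi^-$ are independent.
\end{ppn}

\begin{proof}
Lemma \ref{lem:dense}, applied conditionally on the weights, shows that $(\xi_n)_L$ is tight for each $L$. Once $2L\max_vp_v\le1$, its labels are independent and uniform given the unlabelled structure, and this property passes to the limit. Restriction to a smaller interval is almost surely continuous, so the limits are consistent in $L$. They define an exchangeable $\xi$, after edges of weight zero are discarded.

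Let $\mathcal A$ and $\mathcal B$ be the sets of vertices with labels in $[-L,0)$ and $[0,L]$. We can realize $\mathcal B$ as $\mathcal B'\setminus\mathcal A$, where $\mathcal B'$ is independent of $\mathcal A$ and contains each $v$ independently with probability $Lp_v/(1-Lp_v)$. By Lemma \ref{lem:dense}, the members of $\cE^1,\dots,\cE^L$ inside $\mathcal B'$ cover a tight number of vertices. Each of these vertices lies in $\mathcal A$ with probability $o(1)$. Hence
\begin{equation}\label{eq:decouple}
\P\big(\mathcal B\text{ and }\mathcal B'\text{ contain the same members of }\cE^1,\dots,\cE^L\big)\to1 .
\end{equation}
For non-random weights, this gives the independence of $\xi^+$ and $\xi^-$.
\end{proof}

\subsection{Realizing a Kernel}

\begin{lem}\label{lem:realize}
Let $f=(f_1,\dots,f_m)$ be finite kernels. There are non-random finite weighted hypergraphs $h_n$ such that, with $p_v=1/n$, the sampled weighted hypergraph $h_n[X]$ converges in distribution, as $n\to\infty$, to $\xi_f|_{[0,1]}$ with its labels forgotten. The $h_n$ can be taken to be realizations of $\xi_f|_{[0,n]}$.
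\end{lem}

\begin{proof}
Given the unlabelled pedigree inside $[0,n]$, its labels are independent and uniform. Each edge in $[0,n]$ therefore lies in $[0,1]$ with conditional probability at least $n^{-r}$. If there were infinitely many edges in $[0,n]$, then by Fatou's lemma infinitely many would lie in $[0,1]$ with positive probability. So $\xi_f|_{[0,n]}$ is almost surely finite. Let $h_n$ be this hypergraph without its labels.

For a bounded measurable function $\phi$ of an unlabelled weighted hypergraph,
\[
\E[\phi(h_n[X])\mid h_n]=\E\Big[\frac1n\sum_{l=0}^{n-1}\phi\big(\xi_f|_{[l,l+1]}\big)\,\Big|\,h_n\Big].
\]
The terms on the right are i.i.d., because they use disjoint parts of the Poisson processes and different variables $U_D$. So the left side converges in $L^2$ to $\E\phi(\xi_f|_{[0,1]})$. Applying this to a countable convergence-determining class shows that the conditional law of $h_n[X]$ converges in probability. It remains to fix suitable realizations of $h_n$.
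\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:hyper}}

For (a), apply Proposition \ref{ppn:compact} to the given subsequence, with the single family $H_n$ and all weights equal to $1$. By Theorem \ref{thm:rep}, $\xi^+$ has the law of $\xi_f$ for a non-random finite kernel $f$. All edges of $\xi$ have size $r$ and weight $1$, so we may take $f$ to be an $r$-kernel. Isomorphism classes of finite hypergraphs form a countable discrete space, on which convergence in distribution is convergence in total variation. Part (b) follows from Lemma \ref{lem:realize}. \qed

\section{Proof of Theorem \ref{thm:real}}\label{sec:real}

Part (a) is proved in Section \ref{sec:int}. The necessity in part (b) takes four steps.
\begin{enumerate}
\item A tight sequence is approximated by sums, over small families of sets, of polynomials with low influences (Section \ref{sec:anchor}).
\item The inputs of these polynomials are replaced by Gaussian variables (Section \ref{sec:lind}).
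\item The Gaussian fluctuations shared by many sets are factored out (Section \ref{sec:gauss}).
\item Theorem \ref{thm:rep} is applied to what remains (Section \ref{sec:finish}).
\end{enumerate}

\subsection{Integer Coefficients}\label{sec:int}

\begin{lem}\label{lem:roots}
Let $f_1,f_2,\dots$ be finite kernels, with $f_i(D)=0$ when $\|D\|>s_i$. Then $(T(f_i))_{i\ge1}$ has the law of a sequence of Poisson $U$-statistics of orders at most $s_i$. Their functions $w_i$ are integer-valued if the $f_i$ are.
\end{lem}

\begin{proof}
Call a block without ancestors a \emph{root}, and let $R(D)$ be the set of roots in $D$. Then $1\le|R(D)|\le\|D\|$ for non-empty closed $D$. Name every other block by its ancestor set, its size, and its rank in the Poisson process that created it. With these names, the closed sets with $R(D)=R$ form a countable set determined by $R$.

The variables $U_D$ and the Poisson processes attached to these sets are countably many independent random elements. They can be generated from a single uniform variable $U'_R$, independently for different $R$. The pattern of $D$ is then a Borel function of the positions and sizes of the roots in $R=R(D)$ and of $(U'_{R'})_{R'\subseteq R}$.

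Let $w_i$ be the sum of $f_i(D)$ over the sets with $R(D)=R$, and let it be $0$ if infinitely many terms are non-zero. The triples $(x_b,|b|,U'_{\{b\}})$ of the roots form a Poisson process on $\R_+\times\{1,\dots,r\}\times[0,1]$. This measure space is isomorphic to $\R_+$, which gives the form in Definition \ref{def:chaos}.
\end{proof}

Suppose that $T_n$ has integer coefficients and converges in distribution. By Lemma \ref{lem:top}, $\sum_{|S|=r}a_S^2X^S$ is tight. Since $1+|a|\le2a^2$ for non-zero integers $a$, the terms of degree $r$ satisfy the hypothesis of Proposition \ref{ppn:compact}, and their sum is tight. Subtract this sum and repeat in degrees $r-1,\dots,1$. The remaining constant is bounded. Proposition \ref{ppn:compact}, Theorem \ref{thm:rep} and Lemma \ref{lem:roots} now show that the limit is a Poisson $U$-statistic with integer-valued $w$.

Conversely, a Poisson $U$-statistic is a constant plus $T(f)$, where $f$ is supported on sets of roots of size one. So Lemma \ref{lem:realize} applies. This proves Theorem \ref{thm:real}(a).

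\subsection{Reduction to Anchored Sums}\label{sec:anchor}

Write $\bar X_v=X_v-p_v$ and $\sigma_v^2=p_v(1-p_v)$. For a multilinear polynomial $Y$, let $\partial_RY$ be its derivative in the variables indexed by $R$. We first remove the need for moment assumptions.

\begin{lem}\label{lem:trunc}
Let $T$ be a polynomial in $X$ of degree at most $k$, with $\P(|T|>K)\le\delta$, where $K,\delta>0$. There is a polynomial $T'$ of degree at most $k$ with $\P(T\ne T')\le C_k\delta$ and $\|T'\|_2\le C(k,\delta)K$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Assume $K=1$. Let $Q(X)=\sum_{|S|=k}a_S^2X^S$, and let $X'$ be an independent copy of $X$. By Lemmas \ref{lem:top} and \ref{lem:dense}, there is $c=c(k)$ with $\P(Q(X\vee X')>c)\le c\delta$.

Call a $k$-set $S$ \emph{good} if $\P(Q(X\vee\one_S)>c)\le1/2$, and \emph{bad} otherwise. Then
\[
\sum_{S\text{ good}}a_S^2p^S\le2\sum_{|S|=k}a_S^2\,\E[X^S;Q(X)\le c]\le2c .
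\]
If $X^S=1$ for some bad $S$, then $\P(Q(X\vee X')>c\mid X)>1/2$ by monotonicity. So this happens with probability at most $2c\delta$.

Put $A=\sum_{S\text{ good}}a_S\bar X^S$ and $B=T-A-\sum_{S\text{ bad}}a_SX^S$. Then $\|A\|_2^2\le2c$, the polynomial $B$ has degree at most $k-1$, and $\P(T\ne A+B)\le2c\delta$. By Chebyshev's inequality,
\[
\P\big(|B|>1+\sqrt{2c/\delta}\big)\le(2c+2)\delta .
\]
Apply the induction hypothesis to $B$ and take $T'=A+B'$.
\end{proof}

\begin{defn}\label{def:anchor}
An \emph{anchored sum} of degree at most $k$ is a sequence $F_n=\sum_{e\in\cE}X^eY_e(\bar X)$ of the following form. The members of $\cE=\cE_n$ have a fixed size $s\in\{0,\dots,k\}$. Each $Y_e$ is a multilinear polynomial of degree at most $k-s$ in the variables outside $e$. Finally,
\[
\sum_{e\in\cE}p^e\big(1+\|Y_e\|_2^2\big)=O(1),\qquad\delta_n:=\max_{e\in\cE}\max_{R\ne\emptyset}\|\partial_RY_e\|_2\to0 .
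\]
\end{defn}

By the Cauchy--Schwarz inequality, anchored sums are bounded in $L^1$.

\begin{ppn}\label{ppn:anchor}
Let $(T_n)$ be a tight sequence of polynomials of degree at most $k$. For every $\eps>0$ there is a finite sum $F_n$ of anchored sums of degree at most $k$ with $\lim_n\P(|T_n-F_n|>\eps)\le\eps$.
\end{ppn}

\begin{proof}
We use induction on $k$. A bounded sequence of constants is an anchored sum with $\cE=\{\emptyset\}$. For $k\ge1$, Lemma \ref{lem:trunc} lets us assume that $T_n$ is bounded in $L^2$. By orthogonality and induction, we may then assume that $T_n=\sum_{|S|=k}a_S\bar X^S$ with $\sum a_S^2p^S\le C$. Put
\[
\rho(R)=\sum_{S\supseteq R}a_S^2\,p^{S\setminus R},\qquad\text{so that}\qquad\sum_Rp^R\rho(R)\le2^kC .
\]

The function $\beta(u)=\lim_n\sum_{R:\rho(R)\le u}p^R\rho(R)$ is bounded and non-decreasing. Given $\gamma>0$, choose $\theta>0$ with $\beta(\theta)-\beta(0+)<\gamma$. Let $\theta_n$ be the least $u\in[0,\theta]$ for which $\sum_{R:u<\rho(R)\le\theta}p^R\rho(R)\le\gamma$. Then $\theta_n\to0$. Discard every $S$ that contains a set $R$ with $\theta_n<\rho(R)\le\theta$. The discarded terms have squared $L^2$ norm at most $\gamma$.

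For each remaining $S$, choose a maximal subset $e(S)\subseteq S$ with $\rho(e(S))>\theta$, and take $e(S)=\emptyset$ if there is none. Let $\cE$ consist of $\emptyset$ and the sets with $\rho>\theta$, and put
\[
Y_e=\sum_{S:\,e(S)=e}a_S\bar X^{S\setminus e}.
\]
Then $\sum_{e\in\cE}p^e\le1+2^kC/\theta$ and $\sum_ep^e\|Y_e\|_2^2\le C$. If $R\ne\emptyset$ and $\partial_RY_e\ne0$, then $e\subsetneq e\cup R\subseteq S$ for a remaining $S$ with $e(S)=e$. Maximality gives $\rho(e\cup R)\le\theta$, and hence
\[
\|\partial_RY_e\|_2^2\le\rho(e\cup R)\le\theta_n .
\]
So $\sum_eX^eY_e$, split according to $|e|$, is a sum of at most $k+1$ anchored sums.

The remaining part of $T_n$ equals $\sum_e\bar X^eY_e$. Its difference from $\sum_eX^eY_e$ is tight and has degree at most $k-1$, so the induction hypothesis applies to it. Taking $\gamma$ small completes the proof.
\end{proof}

\subsection{Gaussian Replacement}\label{sec:lind}

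Let $g=(g_v)_{v\in V_n}$ be independent standard normal variables, independent of $X$. For an anchored sum $F_n$, put $\hat F_n=\sum_eX^eY_e((\sigma_vg_v)_v)$. The factors $X^e$ are not replaced. The next lemma is a variant of the invariance principles of \cite{MOO,KLLM}.

\begin{lem}\label{lem:lind}
Any finite collection of anchored sums $F_n$ has the same joint limit law as the corresponding collection $\hat F_n$.
\end{lem}

\begin{proof}
By the Cram\'er--Wold device, it suffices to compare $\E e^{iF_n}$ and $\E e^{i\hat F_n}$ for one sum satisfying the bounds in Definition \ref{def:anchor}, with $e$ of mixed sizes. Inserting the factor $\one\{\sum_eX^e\le K\}$ changes each expectation by $O(1/K)$.

Replace $\bar X_v$ by $\sigma_vg_v$ inside the $Y_e$, one vertex at a time. At the step for $v$, condition on all variables other than $X_v$ and $g_v$. Suppose that $X_v=x$ and the $v$th input of the $Y_e$ equals $z$. Since $Y_e$ does not involve this input when $v\in e$, the integrand has the form
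\[
\Phi_xe^{iA_vz},\qquad A_v=\sum_{e\not\ni v}X^e\,\partial_vY_e,\qquad|\Phi_x|\le1 .
\]
Both $\Phi_0$ and $\Phi_1$ vanish outside the event $E_v=\{\sum_{e\not\ni v}X^e\le K\}$. They are equal unless $X^{e\setminus v}=1$ for some $e\ni v$. Let $\chi_v$ be the indicator of this last event.

Write $\Phi_{X_v}=\Phi_0+X_v(\Phi_1-\Phi_0)$. The two inputs have the same first two moments, and their third absolute moments are $O(p_v)$. So the replacement changes the contribution of $\Phi_0$ by $O(p_v|A_v|^3)$. It changes the contribution of the second term by $O(p_v\chi_v|A_v|)$. For any $\gamma\in(0,1)$ we have $\chi_v|A_v|\le\gamma\chi_v+\gamma^{-2}|A_v|^3$. Also $\sum_vp_v\E\chi_v\le r\sum_ep^e$. The total error is therefore
\[
O(\gamma)+O(\gamma^{-2})\sum_vp_v\,\E[|A_v|^3;E_v].
\]

On $E_v$ we have $|A_v|^3\le K^2\sum_eX^e|\partial_vY_e|^3$, and $X^e$ is independent of $\partial_vY_e$. By Lemma \ref{lem:four},
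\[
\E|\partial_vY_e|^3\le\|\partial_vY_e\|_2\|\partial_vY_e\|_4^2\le C_r\delta_n\|\partial_vY_e\|_2^2 .
\]
Since $\sum_vp_v\|\partial_vY_e\|_2^2\le2r\|Y_e\|_2^2$, the total error is $O(\gamma+\gamma^{-2}K^2\delta_n)$. Take the limit in $n$, then let $\gamma\to0$ and $K\to\infty$.
\end{proof}

\subsection{Extracting the Shared Gaussian Variables}\label{sec:gauss}

Let $\mathfrak h=\R^{V_n}$. For a symmetric tensor $h\in\mathfrak h^{\otimes d}$, let $I_d(h)$ be the corresponding element of the $d$th Wiener chaos of $g$. Let $\otimes_s$ denote contraction of $s$ indices. We use the following standard facts \cite{NP}.
\begin{itemize}
\item $\|I_d(h)\|_2^2=d!\,\|h\|^2$, and the $L^2$ and $L^4$ norms are equivalent on polynomials of bounded degree.
\item The component of top degree of $I_d(h)I_{d'}(h')$ is $I_{d+d'}(\mathrm{sym}(h\otimes h'))$.
\item For $d\ge1$, $\E[I_d(h)F]=d^{-1}\E\langle\nabla I_d(h),\nabla F\rangle$.
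\item $\langle\nabla I_d(h),\nabla I_{d'}(h')\rangle$ is a fixed linear combination of the variables $I_{d+d'-2s}(\mathrm{sym}(h\otimes_sh'))$, for $1\le s\le\min(d,d')$.
\end{itemize}

Let $\cE$ be a family of non-empty sets of a fixed size, with $\sum_{e\in\cE}p^e=O(1)$. For polynomials $Y=(Y_e)_{e\in\cE}$ in $g$, put $\|Y\|_\cE^2=\sum_ep^e\,\E Y_e^2$. In the following definitions, $u$ ranges over unit vectors in $\mathfrak h^{\otimes s}$.
\begin{itemize}
\item An $L^2$-bounded sequence $\Gamma=I_d(h)$, with $d\ge1$, is \emph{primitive} if $\sup_u\|h\otimes_su\|\to0$ for $1\le s<d$.
\item A \emph{monomial} is a finite product of primitive sequences. Its degree is the sum of their degrees.
\item A bounded family $Y_e=I_d(y_e)$, with $d\ge0$, is \emph{diffuse} if $\sup_u\sum_ep^e\|y_e\otimes_su\|^2\to0$ for $1\le s\le d$.
\end{itemize}

Part (a) of the next lemma is a form of known decompositions of Gaussian polynomials \cite{DS,HMP}. Part (b) extends it to families. To approximate a sequence means to make the limit in $n$ of the error arbitrarily small.

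\begin{lem}\label{lem:decomp}
\begin{enumerate}
\item[(a)] An $L^2$-bounded sequence of polynomials in $g$ of degree at most $d$ can be approximated in $L^2$ by linear combinations, with constant coefficients, of monomials of degree at most $d$.
\item[(b)] A bounded family of degree at most $d$ can be approximated in $\|\cdot\|_\cE$ by finite sums of families $(MY_e)_{e\in\cE}$, where $M$ is a monomial, $Y$ is diffuse, and their degrees add up to at most $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear for $d=0$. For $d\ge1$ we prove (a) and then (b), assuming both in lower degrees. By induction, it suffices to consider the $d$th chaos.

(a) Bounded sequences of symmetric $d$-tensors, modulo those that tend to zero, form a Hilbert space with inner product $\lim_n\langle\cdot,\cdot\rangle$. Let $\mathcal D$ be the closed span of the sequences $\mathrm{sym}(h'\otimes u)$, where $h'$ and $u$ are bounded symmetric tensors of orders $d-s$ and $s$, with $1\le s<d$.

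Suppose $h\perp\mathcal D$. Choose $u$ to maximize $\|h\otimes_su\|$, noting that it can be taken symmetric, and put $h'=h\otimes_su$. Then $\|h\otimes_su\|^2=\langle h,\mathrm{sym}(h'\otimes u)\rangle\to0$. So $I_d(h)$ is primitive.

It remains to approximate $I_d(\mathrm{sym}(h'\otimes u))$. This differs from $I_{d-s}(h')I_s(u)$ by a bounded sequence of lower degree. That sequence and the two factors can be approximated by induction. The product of the approximations approximates the product, by the equivalence of the $L^2$ and $L^4$ norms.

(b) Argue in the same way with families $(y_e)$ and the inner product $\lim_n\sum_ep^e\langle\cdot,\cdot\rangle$. Let $\mathcal D$ be the closed span of the families $\mathrm{sym}(y'_e\otimes u)$, where $u$ does not depend on $e$ and now $1\le s\le d$. Testing against $y'_e=y_e\otimes_su$ shows that a family orthogonal to $\mathcal D$ is diffuse.

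A spanning family equals $I_{d-s}(y'_e)I_s(u)$ up to a bounded family of lower degree. Approximate the first factor by (b) in degree $d-s$ and the second by (a). The errors are controlled by the bound $\|(Y_eF)_e\|_\cE\le C_d\|Y\|_\cE\|F\|_2$, which again follows from the equivalence of norms.
\end{proof}

The computation in the next proof follows the argument of Nualart and Ortiz-Latorre \cite{NO} for the fourth moment theorem of Nualart and Peccati \cite{NuP}.

\begin{lem}\label{lem:indep}
Take countably many primitive sequences $\Gamma^a$ and countably many diffuse families $Y^i$. Let $\xi_n$ be the configuration with weights $Y^i_e$, as in Section \ref{sec:compact}. Then $((\Gamma^a)_a,\xi_n)\dto(\Gamma^\infty,\xi)$, where $\Gamma^\infty$ is a centred Gaussian sequence, $\xi$ is exchangeable, and $\xi^+$ is independent of $(\Gamma^\infty,\xi^-)$.
\end{lem}

\begin{proof}
The limit exists, and $\xi$ is exchangeable, by Proposition \ref{ppn:compact} and tightness. Slicing a tensor $h'$ along its uncontracted indices gives $\|h\otimes_sh'\|\le\|h'\|\sup_u\|h\otimes_su\|$. The same argument applies to a family, after squaring and summing over $e$. Hence, with $d_a$ the degree of $\Gamma^a$,
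\begin{equation}\label{eq:grad}
\big\|d_a^{-1}\langle\nabla\Gamma^a,\nabla\Gamma^b\rangle-\E\Gamma^a\Gamma^b\big\|_2\to0,\qquad\sum_ep^e\big\|\langle\nabla\Gamma^a,\nabla Y^i_e\rangle\big\|_2\to0 .
\end{equation}
The second statement also uses the Cauchy--Schwarz inequality and $\sum_ep^e=O(1)$.

Fix $L$, and take $\mathcal A$ and $\mathcal B'$ as in \eqref{eq:decouple}. Let $\Xi$ be the weighted hypergraph that the first $L$ families induce on $\mathcal B'$, with uniform labels in $[0,L]$. Let $\psi(\Xi)$ be a bounded function that is smooth in the weights, with bounded derivatives. For a finite linear combination $\Gamma=\sum_ac_a\Gamma^a$, put $\varphi(t)=\E[e^{it\Gamma}\psi(\Xi)]$. Integration by parts in $g$ and \eqref{eq:grad} give
\[
\varphi'(t)=i\sum_a\frac{c_a}{d_a}\,\E\big\langle\nabla\Gamma^a,\nabla\big(e^{it\Gamma}\psi(\Xi)\big)\big\rangle=-t\,\E[\Gamma^2]\,\varphi(t)+o(1),
\]
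uniformly for bounded $t$. So $\varphi(1)=e^{-\E\Gamma^2/2}\,\E\psi(\Xi)+o(1)$. Thus any finite vector of primitive sequences is asymptotically Gaussian and asymptotically independent of $\Xi$.

Now let $\mathbf F_n$ be a vector of polynomials in $g$ whose length, degrees and $L^2$ norms are at most $K$. Let $\phi_n$ be functions whose supremum norms and Lipschitz constants are at most $K$. Approximating $\mathbf F_n$ by Lemma \ref{lem:decomp}(a), we get
\[
\mathrm{Cov}\big(\psi(\Xi),\phi_n(\mathbf F_n)\big)\to0 .
\]
This holds for every such sequence $(\mathbf F_n,\phi_n)$, and hence uniformly over all choices.

Finally, condition on $\mathcal A$ and its labels, which are independent of $(\mathcal B',g)$. Let $\mathbf F_n$ consist of finitely many $\Gamma^a$ and the weights of the members of the first $L$ families inside $\mathcal A$. By Markov's inequality, this vector satisfies the bounds above except with probability $O(1/K)$. Letting $K\to\infty$ and using \eqref{eq:decouple} proves the independence.
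\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:real}}\label{sec:finish}

Suppose that $T_n\dto\mu$. For each $j\ge1$, Proposition \ref{ppn:anchor} gives a finite sum $F_n^j$ of anchored sums with
\[
\lim_n\P(|T_n-F^j_n|>2^{-j})\le2^{-j}.
\]
By Lemma \ref{lem:lind}, $(\hat F_n^j)_j$ has the same limit law as $(F^j_n)_j$.

Apply Lemma \ref{lem:decomp} to each anchored sum in $\hat F_n^j$, using (a) if $\cE=\{\emptyset\}$ and (b) otherwise. Note that $\E|\sum_eX^eY_e|\le(\sum_ep^e)^{1/2}\|Y\|_\cE$. We obtain $\tilde F^j_n$ with $\lim_n\E|\hat F^j_n-\tilde F^j_n|\le4^{-j}$, where $\tilde F^j_n$ is a finite linear combination of two kinds of terms:
\begin{itemize}
\item monomials of degree at most $r$;
\item products $M\sum_{e\in\cE}X^eY_e$, where $Y$ is diffuse, the members of $\cE$ have size $s\geq 1$, and $M$ is a monomial of degree at most $r-s$.
\end{itemize}

Apply Lemma \ref{lem:indep} to all the primitive sequences and diffuse families that occur, for all $j$. By Theorem \ref{thm:rep} and Lemma \ref{lem:roots}, the sums $\sum_eX^eY_e$ converge jointly to Poisson $U$-statistics, each of order at most its $s$, which are independent of $\Gamma^\infty$. By Gram--Schmidt orthogonalization, we may take each coordinate of $\Gamma^\infty$ to be a finite linear combination of the $G_i$. A monomial of degree at most $r-s$ has at most $r-s$ factors, so its limit is a polynomial in $G$ of degree at most $r-s$. Hence
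\[
(\tilde F^j_n)_{j\ge1}\dto(F^j)_{j\ge1},
\]
where every $F^j$ lies in the linear span in Definition \ref{def:chaos}, on one probability space.

The approximation bounds pass to the limit. They give $\P(|F^j-F^{j+1}|>4\cdot2^{-j})\le4\cdot2^{-j}$, and they show that the law of $F^j$ tends to $\mu$. So $F^j$ converges almost surely to an element of $\mathcal C_r$ with law $\mu$.

For the converse, consider a finite sum of products $P(G)J$. By Lemma \ref{lem:realize}, the statistics $J$ are joint limits of polynomials in $\Ber(1/n)$ variables, with degrees bounded by their orders. Each $G_i$ is the limit of $n^{-1/2}\sum_v(X_v-1/n)$, summed over its own set of $n^2$ new vertices. Substituting these polynomials and using $X_v^2=X_v$ gives a sequence \eqref{eq:T} that converges to the given sum. A diagonal argument extends this to all of $\mathcal C_r$. \qed

\section{Proof of Corollary \ref{cor:graph}}\label{sec:cor}

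For $r=2$, the roots of size one form a Poisson process $\Pi$. The closed sets of size two are of three kinds: a pair $x,y$ of such roots, carrying a uniform variable $u$; a root $x$ with a child at position $z$; and a root of size two at position $z$. A $2$-kernel thus consists of three indicator functions $f_1(x,y,u)$, $f_2(x,z)$ and $f_3(z)$, where we extend $f_1$ symmetrically in $x$ and $y$. Put
\[
W(x,y)=\int_0^1f_1(x,y,u)\,du,\qquad\Delta(x)=\int_0^\infty f_2(x,z)\,dz,\qquad\lambda_0=\int_0^\infty f_3(z)\,dz .
\]
Finiteness of the kernel forces $\lambda_0<\infty$ and $\Delta<\infty$ almost everywhere. Conditioning on $\Pi$ shows that $T(f)$ has the law of $Q_1+Q_2+Q_3$. Every triple $(W,\Delta,\lambda_0)$ is of this form, so the first claim follows from Theorem \ref{thm:hyper}.

We have $\E T(f)=\frac12\iint W+\int\Delta+\lambda_0$. If $\E T_n=O(1)$, this is finite by Fatou's lemma. Conversely, suppose that it is finite. In Lemma \ref{lem:realize}, $\E[T_n\mid h_n]$ has mean $\E T(f)$, so it is at most $2\E T(f)$ with probability at least $1/2$. We may choose the realizations of $h_n$ within this event, and then $\E T_n=O(1)$. \qed

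\appendix

\section{Three Inequalities}\label{sec:app}

We use Bonami's inequality \cite[Chapter 9]{OD}: a polynomial $Y$ of degree at most $k$ in independent uniform signs satisfies $\E Y^4\le9^k(\E Y^2)^2$.

\begin{lem}\label{lem:dense}
Let $Q$ be a multilinear polynomial of degree at most $r$ with non-negative coefficients. Let $X'_v\sim\Ber(p'_v)$ be independent, with $p'_v\le cp_v$ and $c\ge1$. Then for $K>0$,
\[
\P(Q(X')>2c^rK)\le2c^r\,\P(Q(X)>K).
\]
\end{lem}

\begin{proof}
Obtain $X''$ from $X'$ by keeping each $1$ independently with probability $1/c$. Given $X'$ with $Q(X')>0$, the ratio $Q(X'')/Q(X')$ lies in $[0,1]$ and has mean at least $c^{-r}$. So it is at least $c^{-r}/2$ with probability at least $c^{-r}/2$. Finally, $Q(X'')$ is stochastically dominated by $Q(X)$.
\end{proof}

\begin{lem}\label{lem:top}
Let $T=\sum_{|S|\le k}a_SX^S$ and $Q(X)=\sum_{|S|=k}a_S^2X^S$. Then for $K>0$,
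\[
\P(Q(X)>2\cdot4^kK^2)\le4\cdot9^k\,\P(|T|>K).
\]
\end{lem}

\begin{proof}
Let $X'$ be an independent copy of $X$, and let $\epsilon_v$ be independent uniform signs. The variables $\frac12(X_v+X'_v)+\frac12\epsilon_v(X_v-X'_v)$ have the same joint law as $X$. Evaluate $T$ at these variables and condition on $X$ and $X'$.

The result is a polynomial of degree at most $k$ in the signs. Its terms of degree $k$ show that its second moment is at least $4^{-k}Q(|X-X'|)$. By the Bonami and Paley--Zygmund inequalities, its square is at least half of its second moment with probability at least $9^{-k}/4$. The variables $|X_v-X'_v|$ are independent $\Ber(2p_v(1-p_v))$, and $2p_v(1-p_v)\ge p_v$. So $Q(|X-X'|)$ stochastically dominates $Q(X)$, and the claim follows.
\end{proof}

The last inequality is a version of the global hypercontractivity theorem of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. It applies to any mixture of the inputs $\bar X_v$ and $\sigma_vg_v$.

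\begin{lem}\label{lem:four}
Let $\zeta_v$ be independent and centred, with variances $\sigma_v^2$ and $\E\zeta_v^4\le3\sigma_v^2$. If $Y=\sum_{|S|\le r}y_S\zeta^S$, then
\[
\E Y^4\le C_r\|Y\|_2^2\max_R\|\partial_RY\|_2^2,
\]
where $R=\emptyset$ is included in the maximum.
\end{lem}

\begin{proof}
Let $\tilde\zeta=\zeta-\zeta'$, with $\zeta'$ an independent copy of $\zeta$. By multilinearity and Jensen's inequality, $\E Y^4\le\E Y(\tilde\zeta)^4$. The $\tilde\zeta_v$ are symmetric, and their second and fourth moments are $O(\sigma_v^2)$. Write $\sigma_S^2=\prod_{v\in S}\sigma_v^2$. Bonami's inequality, applied conditionally on the absolute values, gives
\[
\E Y^4\le9^r\,\E\Big(\sum_Sy_S^2(\tilde\zeta^S)^2\Big)^2\le C'_r\sum_{S,S'}y_S^2y_{S'}^2\sigma^2_{S\cup S'}\le C'_r\sum_R\sigma_R^2\|\partial_RY\|_2^4 .
\]
In the last step we grouped the pairs by $R=S\cap S'$ and used $\|\partial_RY\|_2^2=\sum_{S\supseteq R}y_S^2\sigma_{S\setminus R}^2$. Since $\sum_R\sigma_R^2\|\partial_RY\|_2^2\le2^r\|Y\|_2^2$, the lemma follows.
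\end{proof}

\end{document}
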